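\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Normal Forms in Arbitrary Dimension]
{Transversely Projective Foliations in Arbitrary Dimension:
Normal Forms after a Modification and Realizable Monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loray and Pereira proved that a singular transversely projective
structure on a complex surface has a unique normal form, and left open
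its existence in higher dimension. We show that the normal form exists
outside a canonical analytic set of codimension at least three, and that
it can fail to exist on $\PP^n$ for every $n\ge3$. Our main result is that,
on any complex manifold, it exists and has a holomorphic section after a
modification over the singular set of the foliation. We also determine
which representations occur as monodromies on a projective manifold of any
dimension at least two.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Singular Transversely Projective Structures}
A smooth foliation of codimension one is transversely projective when it
is defined by local submersions to $\PP^1$ which differ by M\"obius
transformations. For singular foliations one allows the structure to have
poles, as proposed by Sc\'ardua \cite{Scardua}. We use the geometric
formulation of Loray and Pereira \cite{LP}. A {\bf singular transversely
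projective structure}, or simply a {\bf structure}, for a foliation $\cF$
on a connected complex manifold $M$ is a triple $\cP=(P,\cH,\sigma)$, where
\begin{enumerate}
\item $P$ is a $\PP^1$-bundle over $M$;
\item $\cH$ is a Riccati foliation on $P$, that is, a singular foliation of
codimension one transverse to the general fiber;
\item $\sigma$ is a meromorphic section, generically transverse to $\cH$,
with $\sigma^*\cH=\cF$.
\end{enumerate}
Two structures are {\bf equivalent} if a bimeromorphic bundle map over $M$
matches their Riccati foliations and their sections.

The {\bf polar divisor} $(\cP)_\infty$ is the divisor of poles of the
Riccati equation of $\cH$. The {\bf branch locus} is the set where $\sigma$
is not transverse to $\cH$, and $\cP$ is {\bf unbranched} if this set has
codimension at least two. Following \cite{LP}, a structure $\cP$ is in
{\bf normal form} if it is unbranched and $(\cP)_\infty\le(\cP')_\infty$
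for all unbranched $\cP'$ equivalent to it.

By \cite[Theorem 1]{LP}, every equivalence class on a surface contains
exactly one normal form. Loray and Pereira note that unicity holds in
every dimension, and they leave existence open. The later structure
theorem of Loray, Pereira and Touzet \cite{LPT} covers projective manifolds
of any dimension, but it works up to birational bundle maps and does not
select a bundle. We know of no earlier answer to the existence question.

\subsection{The Obstruction to a Normal Form}
Let $D$ be an effective divisor and $\omega$ a local generator of the
conormal bundle $N_\cF^*$. Set
\begin{equation}\label{E:sheaf}
\cE_D=\{(g,\eta)\in\cO_M\oplus\Omega^1_M(D)\ :\
g\,d\omega=\omega\wedge\eta\}.
\end{equation}
These local sheaves glue to a reflexive sheaf of rank two, which depends
only on $\cF$ and $D$, see \S\ref{S:sheaf}.

\begin{THM}\label{T:obstruction}
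Every structure $\cP$ on a complex manifold $M$ determines an effective
divisor $D=D(\cP)$, depending only on its equivalence class, with the
following properties. Let $\Sigma(\cP)$ be the set where $\cE_D$ is not
locally free.
\begin{enumerate}
\item The set $\Sigma(\cP)$ is analytic, is contained in $\sing(\cF)$, and
has codimension at least three in $M$.
\item Over $M\setminus\Sigma(\cP)$ the structure has a unique normal form.
Its polar divisor is $D$ and its bundle is $\PP(\cE_D)$.
\item If $M$ is projective or Stein, then $\cP$ has a normal form on $M$ if
and only if $\Sigma(\cP)$ is empty.
\end{enumerate}
\end{THM}

On a surface $\Sigma(\cP)$ is empty and we recover \cite[Theorem 1]{LP}. In
higher dimension the obstruction does occur, by Theorem \ref{T:examples}
below.

\subsection{Normal Forms after a Modification}
Our main result removes the obstruction. A {\bf modification} is a proper
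bimeromorphic morphism.

\begin{THM}\label{T:main}
Let $\cP$ be a singular transversely projective structure for a foliation
$\cF$ on a complex manifold $M$ of any dimension. There is a modification
$r:\widetilde M\to M$, with $\widetilde M$ smooth, such that
\begin{enumerate}
\item $r$ is an isomorphism over $M\setminus\sing(\cF)$;
\item $r^*\cP$ has a normal form, unique up to bundle isomorphism, and the
section of this normal form is holomorphic;
\item assertion {\rm(2)} remains true on every smooth modification of
$\widetilde M$.
\end{enumerate}
\end{THM}

The manifold need not be compact or algebraic, and the poles may be
irregular. The proof does not use a reduction of the singularities of
$\cF$. Besides resolution of singularities of analytic spaces, its main
input is the resolution of turning points of flat meromorphic connections,
due to Kedlaya \cite{K2,K3} and, in the algebraic case, to Mochizuki
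\cite{Mochizuki}. We use the canonical lattices of Deligne \cite{Deligne}
and Malgrange \cite{Malgrange} on local ramified covers, normalized so that
they commute with pull-back. These lattices do not involve $\sigma$, and in
general they are not the normal form. We make $\sigma$ holomorphic in them,
and then obtain a basis of \eqref{E:sheaf} by averaging over the covering
group.

We do not settle whether $r$ can be chosen to be an isomorphism over all of
$M\setminus\Sigma(\cP)$ when one asks only for the existence of a normal
form.

\subsection{The Monodromy Representation}
Removing $\Sigma(\cP)$ does not change fundamental groups. The normal form
therefore defines a {\bf monodromy representation} of
$\pi_1(M\setminus H)$ for every hypersurface $H$ containing the support of
$D(\cP)$.

Loray and Pereira realize in this way every
$\rho:\pi_1(M\setminus H)\to\PSL(2,\C)$ that lifts to $\SL(2,\C)$, provided
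that $M$ is projective and either $\dim M=2$ or $H$ has normal crossings
\cite[Theorem 2]{LP}. Cousin \cite{Cousin} realizes projective
representations by logarithmic projective connections when $H$ has normal
crossings and a nonresonance condition holds, without asking for a
meromorphic section. We give a necessary and sufficient condition. Let
$w_2(\rho)\in H^2(M\setminus H,\mathbb Z/2)$ be the obstruction to lifting
$\rho$ to $\SL(2,\C)$.

\begin{THM}\label{T:monodromy}
Let $M$ be a projective manifold of dimension at least two, $H$ a reduced
hypersurface and $\rho:\pi_1(M\setminus H)\to\PSL(2,\C)$ a representation.
There is a structure $\cP$ with monodromy $\rho$ and with $D(\cP)$
supported in $H$ if and only if
\[
w_2(\rho)=c_1(L)|_{M\setminus H}\pmod 2
\]
for some holomorphic line bundle $L$ on $M$. In that case $\cP$ can be
chosen so that
\begin{enumerate}
\item $D(\cP)\le H$;
\item $\Sigma(\cP)$ lies in the set of points at which $H$ fails to have
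simple normal crossings;
\item if the image of $\rho$ is not virtually abelian, then $\cP$ is the
only structure of its foliation, up to equivalence.
\end{enumerate}
\end{THM}

The condition is weaker than liftability already on surfaces. For instance,
if $E$ is an elliptic curve, a surjection of $\pi_1(E\times\PP^1)$ onto the
Klein four-group does not lift, and its $w_2$ is the class of a fiber
$\{p\}\times\PP^1$.

The set $\Sigma(\cP)$ cannot be omitted from Theorems \ref{T:obstruction}
and \ref{T:monodromy}. Neither of the two main theorems of \cite{LP} extends
verbatim beyond surfaces.

\begin{THM}\label{T:examples}
Let $n\ge3$.
\begin{enumerate}
\item There is a foliation on $\PP^n$ which has exactly one structure up to
equivalence, and this structure has no normal form.
\item There are a reduced hypersurface $H\subset\PP^n$ and a representation
$\pi_1(\PP^n\setminus H)\to\PSL(2,\C)$ which lifts to $\SL(2,\C)$, but is
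not the monodromy of any structure $\cP$ in normal form with
$(\cP)_\infty\le H$.
\end{enumerate}
\end{THM}

\section{Generalities}

\subsection{Local equations}\label{S:local}
In a local affine coordinate $w$ on the fibers of $P$, the foliation $\cH$
is given by
\[
dw=\alpha w^2+\beta w+\gamma,
\]
where the meromorphic $1$-forms $\alpha,\beta,\gamma$ satisfy
\begin{equation}\label{E:flat}
d\alpha=\alpha\wedge\beta,\qquad d\beta=2\alpha\wedge\gamma,\qquad
d\gamma=\beta\wedge\gamma .
\end{equation}
This is the projectivization of the flat trace-free system $dZ=AZ$, with
\[
A=\begin{pmatrix}\beta/2&\gamma\\-\alpha&-\beta/2\end{pmatrix}.
\]

We call $w$ {\bf adapted} if $\sigma=\{w=\infty\}$. Then $\alpha$ defines
$\cF$. Adapted meromorphic coordinates exist near every point, and adapted
holomorphic ones exist wherever $\sigma$ is holomorphic. In the latter case
the branch locus is the zero set of $f\alpha$, where $f$ is an equation of
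the polar divisor. The substitutions $w=uw'$ and $w=w'+a$ replace
$(\alpha,\beta,\gamma)$ by
\begin{equation}\label{E:gauge}
\Big(u\alpha,\ \beta-\frac{du}{u},\ \frac{\gamma}{u}\Big)
\quad\text{and}\quad
(\alpha,\ \beta+2a\alpha,\ \gamma+a\beta+a^2\alpha-da)
\end{equation}
respectively. Hence every pair $(\alpha,\beta)$, with $\alpha$ defining
$\cF$ and $d\alpha=\alpha\wedge\beta$, occurs for exactly one adapted
meromorphic coordinate.

For a reflexive sheaf $V$ of rank two, $\PP(V)$ denotes the bundle of lines
over the set where $V$ is locally free. The next lemma is the last step of
the unicity proof of \cite{LP}, stated for reflexive sheaves.

\begin{lemma}\label{L:codim1}
Let $G:V\dashrightarrow V'$ be a meromorphic isomorphism of reflexive
sheaves of rank two on a manifold. Suppose that $\PP(G)$ is an isomorphism
over a general point of every prime divisor. Then, locally, $G$ is the
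product of an isomorphism $V\to V'$ and a meromorphic function.
\end{lemma}

\begin{proof}
At a general point of a prime divisor $\{y=0\}$, the map $G$ is $y^j$ times
an isomorphism for some $j\in\mathbb Z$. After division by a local
meromorphic function, all these exponents vanish. Then $G$ and $G^{-1}$ are
holomorphic outside codimension two, and they extend by reflexivity.
\end{proof}

\subsection{The sheaves $\cE_D$}\label{S:sheaf}
When $\omega$ is replaced by $u\omega$, we identify the two sheaves
\eqref{E:sheaf} by $(g,\eta)\mapsto(g,\eta-g\,du/u)$. This defines $\cE_D$
on $M$. It is locally the kernel of a map of vector bundles, so it is
reflexive. The first projection gives an exact sequence
\begin{equation}\label{E:sequence}
0\to N_\cF^*(D)\to\cE_D\to\mathcal J_D\to0,
\end{equation}
where $\mathcal J_D\subset\cO_M$ is an ideal. Its zero set lies in
$\sing(\cF)$, since elsewhere $\omega$ can be taken closed. Thus $\cE_D$ has
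rank two and determinant $N^*_\cF(D)$. We also read off the following
criterion.

\begin{lemma}\label{L:criterion}
If $d\omega=\omega\wedge\eta$ for some germ $\eta\in\Omega^1_M(D)_p$, then
near $p$ the sheaf $\cE_D$ is free and $N_\cF^*(D)$ is a subbundle of it.
\qed
\end{lemma}

Take an adapted meromorphic coordinate and write $\alpha=h\omega$. By
\eqref{E:flat},
\begin{equation}\label{E:eta}
d\omega=\omega\wedge\Big(\beta+\frac{dh}{h}\Big).
\end{equation}
Send the point $w$ of a fiber to the line spanned by
$(1,\beta+dh/h+2w\alpha)$. By \eqref{E:gauge} this does not depend on the
choices of $w$ and $\omega$. We obtain a bimeromorphic bundle map
\[
\Phi:P\dashrightarrow\PP(\cE_D),
\]
which takes $\sigma$ to the section defined by $N^*_\cF(D)$.

\subsection{Unbranched structures over a general point of a divisor}
Let $Y$ be a prime divisor, with reduced equation $y=0$ near a general
point. There $\cF$ is defined by a submersion $x$. By \S\ref{S:local} and
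\eqref{E:flat}, some adapted meromorphic coordinate has coefficients
$(dx,0,q\,dx)$, where $q$ is a meromorphic function of $x$ alone. Let $k_Y$
be the least integer $k\ge0$ for which $y^{2k}q$ is holomorphic.

\begin{lemma}\label{L:generic}
Near a general point of $Y$, the structure $\cP$ is equivalent to an
unbranched structure with polar divisor $kY$ if and only if $k\ge k_Y$. In a
suitable adapted holomorphic coordinate, such a structure has coefficients
\begin{equation}\label{E:model}
\Big(\frac{dx}{y^k},\ k\frac{dy}{y},\ y^kq\,dx\Big),
\end{equation}
and $\Phi$ is an isomorphism from its bundle to $\PP(\cE_{kY})$.
\end{lemma}

\begin{proof}
The triple \eqref{E:model} is obtained from $(dx,0,q\,dx)$ by taking
$u=y^{-k}$ in \eqref{E:gauge}. If $k\ge k_Y$, it has polar divisor $kY$ and
no branch points.

Conversely, take an unbranched structure with polar divisor $kY$. At a
general point of $Y$ its section is holomorphic and $y^k\alpha$ does not
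vanish. After multiplying $w$ by a unit we have $\alpha=dx/y^k$. Then
\eqref{E:flat} gives $\beta=k\,dy/y+2a\alpha$, and $a$ is holomorphic because
$y^k\beta$ is. A holomorphic translation makes $a=0$. The pair
$(\alpha,\beta)$ determines the coordinate, so the triple is
\eqref{E:model}. Since $y^k\gamma$ is holomorphic, $k\ge k_Y$.

Finally, for $\omega=dx$ the sheaf $\cE_{kY}$ has basis $e_1=(1,0)$,
$e_2=(0,dx/y^k)$, and $\Phi(w)$ is spanned by $e_1+2we_2$.
\end{proof}

In particular $k_Y$ does not depend on $x$. It vanishes unless $Y$ lies in
the polar divisor or the branch locus of $\cP$, so that
\[
D(\cP)=\sum_Y k_YY
\]
is a divisor. A form is {\bf logarithmic along $Y$} if, at a general point
of $Y$, it is a section of $\Omega^1(\log Y)$. If $k_Y\ge1$, then $Y$ is a
pole of $q$ and we may take $y=x$. Writing $A_Y$ for the matrix of
\eqref{E:model} with $k=k_Y$, we get
\begin{equation}\label{E:log}
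y^{k_Y-1}A_Y\ \text{ is logarithmic along $Y$ whenever }k_Y\ge1 .
\end{equation}

\section{Existence and Unicity of the Normal Form}

\subsection{Outside codimension three: Proof of Theorem \ref{T:obstruction}}
Put $D=D(\cP)$. Assertion (1) holds because $\cE_D$ is reflexive and is
locally free outside $\sing(\cF)$.

Let $D'\ge D$. Transporting $\cP$ by $\Phi$ gives a structure on
$\PP(\cE_{D'})$ over the set where $\cE_{D'}$ is locally free. By Lemma
\ref{L:generic} it is unbranched, with polar divisor $D'$. Conversely, let
$\cP'$ be an unbranched structure equivalent to $\cP$ over an open set, with
polar divisor $D'$. By Lemmas \ref{L:generic} and \ref{L:codim1}, on that
open set $D'\ge D$, the sheaf $\cE_{D'}$ is locally free, and $\Phi$
identifies $\cP'$ with the structure just described. This proves (2).

Now let $M$ be projective or Stein, and let $\cP'$ be a normal form on $M$,
with polar divisor $D'$. Fix a prime divisor $Y$. The zero set of
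$\mathcal J_D$ has codimension at least two. By global generation (Serre's
theorem or Cartan's Theorem A), there is an effective divisor $B$, not
containing $Y$, whose local equations $g$ belong to $\mathcal J_D$. If
$(g,\eta)\in\cE_D$, then $(1,\eta/g)\in\cE_{D+B}$. By Lemma
\ref{L:criterion} the sheaf $\cE_{D+B}$ is locally free on $M$, so it carries
an unbranched structure with polar divisor $D+B$. Therefore
$D\le D'\le D+B$, and $D'$ agrees with $D$ along $Y$. As $Y$ is arbitrary,
$D'=D$, and $\cE_D$ is locally free. This proves (3). \qed

\medskip

The rest of this section proves Theorem \ref{T:main}. A {\bf model} of a
Riccati foliation will mean a $\PP^1$-bundle with a Riccati foliation,
together with a bimeromorphic bundle map identifying it with the given one.

\subsection{Canonical models}\label{S:canonical}
We need a variant of the Deligne--Malgrange lattice, compare
\cite{Malgrange,K2}. Since our normalization of the exponents matters, we
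prove the properties that we use. Fix a decomposition of
$\mathbb Q$-vector spaces
\[
\C=\mathbb Q\oplus\Lambda .
\]
Let $K\supset\C$ be a field, and let $C$ be a trace-free $2\times2$ matrix
over $K((t))$ with a pole of order $s=s(C)\ge0$. We call $C$
{\bf canonical} in the following two cases:
\begin{itemize}
\item $s=0$, and the eigenvalues of $C(0)$ lie in $\Lambda$;
\item $s>0$, the matrix $(t^sC)(0)$ is invertible, and the eigenvalues of
$C$ in $\overline K((t))$ have their constant terms in $\Lambda$.
\end{itemize}
We regard $C$ as the system $t\partial_tZ=CZ$. A ramification $t=\tau^e$
replaces $C$ by $eC(\tau^e)$, and so does not affect the property of being
canonical.

\begin{lemma}\label{L:canonical}
Let $C$ be canonical and suppose that $t\partial_tG=C'G-GC$ with
$G\in\SL(2,K((t)))$. Then $s(C')\ge s(C)$. Moreover, $C'$ is canonical if and
only if $G\in\SL(2,K[[t]])$.
\end{lemma}

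\begin{proof}
We may assume that $K$ is algebraically closed. If $G\in\SL(2,K[[t]])$, then
$C'=GCG^{-1}+O(t)$. When $s(C)>0$ this changes the eigenvalues by $O(t)$,
because the leading coefficient is invertible. So $C'$ is canonical in both
cases.

If $s(C)>0$, the leading coefficient has distinct eigenvalues. By the
classical splitting lemma, a transformation in $\SL(2,K[[t]])$ reduces $C$ to
$\diag(c,-c)$. The first column $v$ of $G$ then satisfies
$C'v=cv+t\partial_tv$, and comparing orders gives $s(C')\ge s(C)$.

Suppose that both matrices are canonical. They then have the same pole order
$s$. If $s=0$, the leading term $G_jt^j$ of $G$ satisfies
$jG_j=C'(0)G_j-G_jC(0)$, so $j\in\Lambda\cap\mathbb Z=\{0\}$. If $s>0$, take
both matrices diagonal. Each nonzero entry $g$ of $G$ satisfies
$t\partial_tg/g=\pm c\pm c'$. Taking constant terms shows that the order of
$g$ lies in $\Lambda$, hence is zero.
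\end{proof}

Let $Y=\{t=0\}$ in local coordinates $(t,y_2,\dots,y_n)$. A model with matrix
$A$ is {\bf canonical along $Y$, of level $s$}, if $t^sA$ is logarithmic along
$Y$ and $C=A(t\partial_t)$ is canonical with $s(C)=s$. Here $K$ is the field
of germs of meromorphic functions on $Y$. The condition propagates along $Y$
by analytic continuation. It can be tested after extending $K$, and in
particular in the formal completion at any smooth point of $Y$.

The condition does not depend on the trivialization, by Lemma
\ref{L:canonical}. It does not depend on the coordinates either. For $s=0$
it is a condition on the residue. For $s>0$, work at a general point of $Y$
and diagonalize $C$ by a formal series in $t$ with holomorphic coefficients.
By flatness the off-diagonal entries $b$ of $A(\partial_{y_j})$ satisfy
$t\partial_tb=\pm2cb$, so they vanish. Thus $A=\diag(\theta,-\theta)$ with
$\theta$ closed, say $\theta=d\psi+\lambda\,dt/t$. In any coordinates, the
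constant terms of the eigenvalues are $\pm\lambda$.

A model with no pole along $Y$ is canonical of level zero. A bimeromorphic
bundle map lifts to $\SL(2)$ at a general point of $Y$ after the ramification
$t=\tau^2$. Lemma \ref{L:canonical} therefore gives the following.

\begin{lemma}\label{L:minimal}
Let $Q$ be canonical along $Y$, of level $s$, and let $Q'$ be another model,
with matrix $A'$.
\begin{enumerate}
\item If $s'\ge0$ and $t^{s'}A'$ is logarithmic along $Y$, then $s\le s'$.
\item If $Q'$ is canonical along $Y$, then $Q\dashrightarrow Q'$ is an
isomorphism over a general point of $Y$. \qed
\end{enumerate}
\end{lemma}

By Lemma \ref{L:codim1}, at most one model is canonical along all prime
divisors. When it exists we call it {\bf the canonical model}.

\subsection{Canonical models on ramified covers}
Let $U$ be a polydisc with the divisor $\{x_1\cdots x_l=0\}$. Its {\bf Kummer
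cover} of order $N$ is the cover $U'\to U$ given by $x_i=t_i^N$ for $i\le l$.
Write $\cO$ for the local ring of $U'$ at the origin, $\widehat\cO$ for its
completion, and $\mathbf t=t_1\cdots t_l$.

A flat connection with poles on this divisor has a {\bf good formal
structure} at the origin if, for some $N$, it splits over
$\widehat\cO[1/\mathbf t]$ into a direct sum of connections with matrices
\[
d\phi_j\cdot\mathrm{Id}+\sum_iR_{ij}\frac{dt_i}{t_i}.
\]
Here the $R_{ij}$ are constant matrices which commute for fixed $j$. Each
$\phi_j$, and each difference $\phi_j-\phi_{j'}$, either lies in
$\widehat\cO$ or is a unit of $\widehat\cO$ divided by a monomial in
$t_1,\dots,t_l$. We use the following result, which is
\cite[Theorem 4.3.3]{K3} together with its transfer to analytic spaces in
\cite[\S4]{K3}.

\begin{thm}[Kedlaya]\label{T:Kedlaya}
Consider a flat meromorphic connection on a vector bundle over a complex
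manifold $M_0$, with poles in a hypersurface $Z$. There is a modification
$\mu:M_1\to M_0$ such that $M_1$ is smooth, $\mu^{-1}(Z)$ has normal
crossings, and the pull-back connection has a good formal structure at every
point. The construction is functorial for submersions, in particular for
isomorphisms and open embeddings.
\end{thm}

Suppose that a trace-free system of rank two has a good formal structure.
After doubling $N$, the determinant of the formal gauge transformation has a
square root, so we may take this transformation in
$\SL(2,\widehat\cO[1/\mathbf t])$. The matrix becomes
\begin{equation}\label{E:formal}
\widehat A=d\phi\cdot\diag(1,-1)+\sum_iR_i\frac{dt_i}{t_i}.
\end{equation}
The $R_i$ are constant, trace-free and commute. Either $\phi=0$, or $\phi$ is
a unit divided by a nonconstant monomial and the $R_i$ are diagonal. In every
case the $R_i$ are all nilpotent or simultaneously diagonalizable. Multiplying
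$N$ by a suitable integer makes the rational parts of their eigenvalues
integral, and a diagonal monomial transformation then removes those parts.
\emph{We may therefore assume that the eigenvalues of all the $R_i$ lie in
$\Lambda$.}

\begin{prop}\label{P:cover}
After shrinking $U$, the pull-back of the Riccati foliation to this Kummer
cover $U'$ has a canonical model $Q$. Moreover, let $\psi:(X,z)\to(U',0)$ be a
holomorphic germ, with $X$ smooth and $\psi^*\mathbf t\not\equiv0$. Then
$\psi^*Q$ is canonical along every smooth hypersurface germ through $z$.
\end{prop}

\begin{proof}
We first compute with $\widehat A$. Let $Y=\{y=0\}$ be a smooth hypersurface
through $z$, and let $e_i$ be the order of $\psi^*t_i$ along $Y$. Then
\[
(\psi^*\widehat A)(y\partial_y)=
y\partial_y(\psi^*\phi)\,\diag(1,-1)+\sum_i\big(e_i+O(y)\big)R_i .
\]
The eigenvalues of $\sum e_iR_i$ lie in $\Lambda$, and
$y\partial_y(\psi^*\phi)$ has no constant term. If $s\ge0$ is the pole order
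of $\psi^*\phi$ along $Y$, this matrix is therefore canonical with pole order
$s$, and $y^s\psi^*\widehat A$ is logarithmic along $Y$.

It now suffices to find a transformation in $\SL(2,\cO[1/\mathbf t])$ which
differs from the formal one by an element of $\SL(2,\widehat\cO)$. Indeed, the
resulting model $Q$ has no poles outside $\{\mathbf t=0\}$, and both
assertions follow from the computation above, the first by taking $\psi$ to be
the identity.

Let $\widehat L\subset\widehat\cO[1/\mathbf t]^2$ be the $\widehat\cO$-module
spanned by the formal basis. Fix $i$. Let $K$ be the fraction field of
$\cO/(t_i)$, and let $\mathbb K$ be an algebraic closure of the fraction field
of $\widehat\cO/(t_i)$. Expanding in powers of $t_i$, the module $\widehat L$
spans a $\mathbb K[[t_i]]$-lattice in $\mathbb K((t_i))^2$. The original
matrix $A(t_i\partial_{t_i})$ is defined over $K((t_i))$, and
$\widehat A(t_i\partial_{t_i})$ is canonical. By Lemma \ref{L:canonical}, this
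lattice is invariant under $\mathrm{Aut}(\mathbb K/K)$.

For large $a$ the lattice corresponds to a subspace of the finite-dimensional
space $(t_i^{-a}\mathbb K[[t_i]]/t_i^a\mathbb K[[t_i]])^2$. The fixed field of
$\mathrm{Aut}(\mathbb K/K)$ is $K$, so the subspace is defined over $K$. Since
$\cO_{(t_i)}/(t_i^{2a})=K[t_i]/(t_i^{2a})$, the lattice is spanned by a
lattice $L_i$ over the discrete valuation ring $\cO_{(t_i)}$.

The module $L=\cO[1/\mathbf t]^2\cap\bigcap_iL_i$ is finitely generated and
reflexive over $\cO$. Its completion is reflexive and agrees with
$\widehat L$ at every prime of height one, so it equals $\widehat L$. Hence
$L$ is free. The determinant of a basis of $L$ is a unit, which we normalize to
$1$. This basis gives the required transformation.
\end{proof}

\subsection{Construction of the modification}\label{S:construction}
Let $D=D(\cP)$. Near a point outside $\sing(\cF)$, the normal form is given by
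\eqref{E:model} with $y=x$. It is therefore the pull-back of a structure on a
disc by a submersion. This will ensure that none of the following three steps
changes $M\setminus\sing(\cF)$.

\medskip

\noindent{\bf A bundle.}
Let $r_0:M_0\to M$ be a smooth modification which makes $\mathcal J_D$
invertible and is an isomorphism outside its zero set \cite{Wlodarczyk}. The
reflexive hull of $r_0^*\cE_D$ surjects onto the line bundle
$\mathcal J_D\cdot\cO_{M_0}$. The kernel is reflexive of rank one, so the hull
is locally free. Its projectivization is a model on $M_0$ which agrees with
the normal form over $M\setminus\sing(\cF)$. Let $Z$ be the support of its
polar divisor.

\medskip

\noindent{\bf Good formal structures.}
The trace-free systems defining this model in different trivializations are
locally isomorphic. By functoriality, the modifications of Theorem
\ref{T:Kedlaya} glue to a modification $M_1\to M_0$. Again by functoriality it
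is an isomorphism over $M\setminus\sing(\cF)$, because a disc has no
nontrivial modification.

\medskip

\noindent{\bf The graph of the section.}
For $p\in M_1$ take a polydisc $U$ centered at $p$, a Kummer cover $U'\to U$
and the canonical model $Q$ of Proposition \ref{P:cover}. By unicity of $Q$,
the covering group $\Pi$ acts on $Q$, and it preserves the pull-back of
$\sigma$. Let $\Gamma'$ be the normalization of the closure of this section in
$Q$, and put $\Gamma_U=\Gamma'/\Pi$. This is a normal space and a modification
of $U$.

These modifications glue. Near a point of two such polydiscs, one Kummer cover
$U''$, with group $\Pi''$, dominates a local component of each of the two
covers. Ramification preserves canonical models, so both models pull back to
the canonical model on $U''$. Let $\Gamma''$ be the corresponding normalized
graph. Then $\Gamma''/\Pi''$ maps to each of the two modifications by a finite
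bimeromorphic morphism, which is an isomorphism by normality. These
identifications lie over the identity of $M_1$, so they satisfy the cocycle
condition. We obtain a modification $\Gamma\to M_1$.

Over a point of $M\setminus\sing(\cF)$, both $Q$ and its section come from a
disc. The section is therefore holomorphic, and $\Gamma\to M_1$ is an
isomorphism there. We let $\widetilde M\to\Gamma$ be a resolution of
singularities which is an isomorphism over the smooth locus \cite{Wlodarczyk},
and let $r:\widetilde M\to M$ be the composite map.

\subsection{Averaging: Proof of Theorem \ref{T:main}}
Assertion (1) was checked in \S\ref{S:construction}. Let $X$ be
$\widetilde M$ or any smooth modification of it. From now on $\omega$ and the
integers $k_Y$ refer to the pull-back structure on $X$, and
$D_X=\sum k_YY$. By Lemma \ref{L:criterion} and Theorem \ref{T:obstruction},
it suffices to find, at each point $z\in X$, a germ
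\begin{equation}\label{E:goal}
\eta\in\Omega^1_X(D_X)_z\qquad\text{with}\qquad d\omega=\omega\wedge\eta .
\end{equation}

Let $p\in M_1$ be the image of $z$, and take $U'\to U$ and $Q$ centered at
$p$. Let $X'$ be the normalization of the main component of the fiber product
of $X$ and $U'$ over $M_1$, and choose $z'\in X'$ over $z$. The germ $(X,z)$ is
the quotient of $(X',z')$ by the stabilizer $\Pi_{z'}$. Since $X'$ is normal
and $\Gamma'\to\Gamma_U$ is finite, the map $X'\to\Gamma_U$ lifts to
$\Gamma'$. Hence the pull-back of $\sigma$ is a \emph{holomorphic} section of
the pull-back $Q'$ of $Q$ to $X'$.

Choose an adapted holomorphic coordinate on $Q'$ near $z'$, with coefficients
$(\alpha,\beta,\gamma)$. Write $\alpha=h\omega$, with $h$ meromorphic on $X'$,
and set
\[
\eta'=\beta+\frac{dh}{h},\qquad
\eta=\frac1{|\Pi_{z'}|}\sum_{g\in\Pi_{z'}}g^*\eta' .
\]
Then $\eta$ is a meromorphic form on $(X,z)$, and $d\omega=\omega\wedge\eta$ by
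\eqref{E:eta}. It remains to bound its poles.

Let $Y=\{y=0\}$ be a germ of prime divisor at $z$, and let $Y'$ be any germ of
prime divisor at $z'$ lying over it. At a general point of $Y'$ the cover is
$y=\tau^e$ in suitable coordinates. Take a resolution of $X'$ on which the
strict transform of $Y'$ is smooth, and apply Proposition \ref{P:cover} at a
point of this strict transform over $z'$. It shows that $Q'$ is canonical along
$Y'$. Let $s$ be its level.

Suppose that $k_Y\ge1$. By \eqref{E:log}, the pull-back of $A_Y$ becomes
logarithmic after multiplication by $\tau^{e(k_Y-1)}$. Lemma
\ref{L:minimal}(1) gives $s\le e(k_Y-1)$. Both $\tau^s\beta$ and $dh/h$ are
logarithmic along $Y'$, and so $y^{k_Y-1}\eta'$ is too. This holds for every
$Y'$ over $Y$, so it also holds for the average. A form on $X$ whose pull-back
by $y=\tau^e$ is logarithmic is itself logarithmic. Thus $\eta$ has a pole of
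order at most $k_Y$ along $Y$.

Suppose that $k_Y=0$. The pull-back of the triple $(dx,0,q\,dx)$ has no pole
along $Y'$, so it is canonical there. By Lemma \ref{L:minimal}(2), at a general
point of $Y'$ it differs from $(\alpha,\beta,\gamma)$ by a holomorphic change
of adapted coordinate. Hence $\beta$ is holomorphic and $h$ is a unit there.
So $\eta'$ has no pole along any $Y'$ over $Y$, and $\eta$ has no pole along
$Y$.

This proves \eqref{E:goal}, and with it assertions (2) and (3). \qed

\section{The Monodromy Representation}

\subsection{General sections}
As in \cite[\S5]{LP}, we obtain foliations from general sections of a sheaf
with a flat connection.

\begin{prop}\label{P:section}
Let $M$ be projective of dimension $n\ge2$, and let $V$ be a reflexive sheaf of
rank two with a flat rational connection. Let $D_0$ be the polar divisor of the
induced Riccati foliation $\cH$ on $\PP(V)$. Suppose that $D_0$ is reduced and
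that the projective monodromy around each of its components is nontrivial. Then
some rational section defines a structure $\cP$ such that
\begin{enumerate}
\item $D(\cP)=D_0$, and $\Sigma(\cP)$ is the set where $V$ is not locally free;
\item if the monodromy group is not virtually abelian, then $\cP$ is the only
structure of its foliation, up to equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M^\circ$ be the set where $V$ is locally free. Choose a line bundle
$\mathcal L$ such that the global sections of $V\otimes\mathcal L$ generate the
$1$-jets at every point of $M^\circ$, and let $v$ be a general section.

At a point of $M^\circ\setminus|D_0|$, the vanishing of $v$ imposes two
conditions and tangency with $\cH$ imposes $n$ conditions. By a dimension
count, both occur only in codimension at least two. At a chosen general point
of a component of $D_0$, branching occurs for at most two values in the fiber,
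and $v$ avoids them. Thus $v$ defines an unbranched structure over $M^\circ$. A
rational trivialization of $V$ turns it into a structure $\cP$ on
$M\times\PP^1$.

By Lemma \ref{L:generic}, $D(\cP)\le D_0$. Equality holds because $k_Y=0$
forces trivial monodromy around $Y$. By Lemmas \ref{L:generic} and
\ref{L:codim1}, the sheaves $V$ and $\cE_{D_0}$ are locally isomorphic. This
proves (1).

Assume now that the monodromy group is not virtually abelian. We first show
that, for general $v$, the foliation $\cF$ has no rational first integral.
Suppose that the foliation defined by some section is given by a rational map
$M\dashrightarrow S$ to a curve, with irreducible general fiber. Then $\cH$
has coefficients $(dx,0,q\,dx)$ with $x,q\in\C(S)$. So, on a Zariski open set,
the monodromy factors through the fundamental group of an open subset of $S$.

If two different foliations arose in this way, a general fiber of the first map
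would dominate the second curve. Its fundamental group would have trivial
monodromy, and an image of finite index in the fundamental group of that open
curve. The monodromy group would then be finite. So at most one foliation
arises in this way. A general $v$ does not define it, since the tangent
hyperplane of $\cF$ at a fixed general point varies with the $1$-jet of $v$.

The rest is a standard computation, compare \cite{Scardua} and
\cite[Lemma 2.20]{CLLPT}. Suppose that $\cF$ has a second structure. By
\S\ref{S:local} and \eqref{E:flat}, the two structures have rational
coefficients $(\alpha,\beta,\gamma)$ and $(\alpha,\beta,\gamma+g\alpha)$ with
$g\ne0$. The last relation in \eqref{E:flat} gives
$(dg/g-2\beta)\wedge\alpha=0$. Hence $\alpha_1=\sqrt g\,\alpha$ is a closed
form on a cover of degree at most two. On this cover $\cP$ has coefficients
$(\alpha_1,0,q\alpha_1)$ with $dq\wedge\alpha_1=0$. The function $q$ is
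constant, since otherwise its trace or its norm would be a nonconstant first
integral of $\cF$. The equation $dw=(w^2+q)\alpha_1$ then has abelian
monodromy, contrary to our assumption.
\end{proof}

\subsection{Realizable representations: Proof of Theorem \ref{T:monodromy}}
The class $w_2(\rho)$ is the obstruction to lifting the structure group of the
flat $\PP^1$-bundle to $\SL(2,\C)$. For a bundle $\PP(V)$, this obstruction is
$c_1(V)$ modulo $2$.

Suppose that $\cP$ realizes $\rho$. On $M\setminus(H\cup\Sigma(\cP))$ the flat
bundle is $\PP(\cE_{D(\cP)})$, so \eqref{E:sequence} gives
$w_2(\rho)=c_1(N_\cF^*)$ modulo $2$ on this set. Removing an analytic set of
codimension at least three is injective on $H^2$. The equality therefore holds
on $M\setminus H$.

Conversely, suppose that $w_2(\rho)=c_1(L)$ modulo $2$. After tensoring with an
even power of an ample bundle, $L$ is very ample. Let $B\in|L|$ be general. By
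Bertini's theorem, $H+B$ has simple normal crossings wherever $H$ does. On
$M\setminus(H\cup B)$ the class $w_2(\rho)$ vanishes, so there $\rho$ lifts to
$\SL(2,\C)$.

Let $\mu:M'\to M$ be a log resolution of $H+B$ which is an isomorphism over the
simple normal crossing locus. By \cite[Chapter II, \S5]{Deligne}, the lifted
local system extends to a vector bundle $V'$ on $M'$ with a logarithmic
connection, whose residues have eigenvalues with real parts in $[0,1)$. Put
$V=(\mu_*V')^{\vee\vee}$. It is locally free wherever $H$ has simple normal
crossings.

If the monodromy around a component of $H+B$ is scalar, the normalization of the
eigenvalues forces the residue to be scalar. The Riccati foliation then has no
pole on that component. This applies in particular to $B$. So the polar divisor
on $\PP(V)$ is the sum of the components of $H$ around which $\rho$ is
nontrivial. Proposition \ref{P:section} now gives a structure with monodromy
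$\rho$ and with properties (1), (2) and (3). \qed

\section{Two Examples: Proof of Theorem \ref{T:examples}}

Let $[x_0:\dots:x_n]$ be homogeneous coordinates on $\PP^n$, with $n\ge3$.

\subsection{A foliation without a normal form}
The quadratic forms
\[
g_1=x_1(x_2-x_3),\qquad g_2=x_2(x_3-x_1),\qquad g_3=x_3(x_1-x_2)
\]
have sum zero. Choose $\lambda_1,\lambda_2,\lambda_3$ such that
$1,\lambda_1,\lambda_2,\lambda_3$ are linearly independent over $\mathbb Q$.
Choose matrices $R_i\in\mathfrak{sl}(2,\C)$ with eigenvalues $\pm\lambda_i$ and
with $R_1+R_2+R_3=0$. The system on $\cO_{\PP^n}^2$ with matrix
\[
A=\sum_{i=1}^3R_i\frac{dg_i}{g_i}
\]
is the pull-back of a hypergeometric system by $g_1/g_3$. The general member of
the pencil is irreducible, so the two systems have the same monodromy group.

This group has no fixed point in $\PP^1$, because
$\pm\lambda_1\pm\lambda_2\pm\lambda_3\notin\mathbb Z$. It is generated by
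elements of infinite order, which cannot exchange two points, so it preserves
no pair of points either. Being infinite, it is therefore not virtually
abelian.

Let $\ell_i$ be a linear form on $\C^2$ whose kernel is an eigenline of $R_i$.
The three kernels are distinct: an eigenline common to two of the $R_i$ would
be common to all three, and would give a relation among the $\lambda_i$. We may
thus assume that $\ell_1+\ell_2+\ell_3=0$. Set
\[
V=\{v\in\cO_{\PP^n}^2\ :\ \ell_i(v)\text{ vanishes on }\{x_i=0\}
\text{ for }i=1,2,3\}.
\]
At a general point of $\{x_i=0\}$ this is an elementary transformation along an
eigenline of the residue, so the pole remains simple. The monodromy around each
of the six polar hyperplanes has infinite order.

The map $(\ell_1,\ell_2,\ell_3)$ identifies $V$ with the kernel of
\[
(x_1,x_2,x_3):\cO_{\PP^n}(-1)^3\to\cO_{\PP^n}.
\]
So $V$ is reflexive. The cokernel has projective dimension three along
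$\{x_1=x_2=x_3=0\}$, so $V$ is not locally free there. Proposition
\ref{P:section} gives a foliation with a single structure $\cP$, for which
\[
\Sigma(\cP)=\{x_1=x_2=x_3=0\}.
\]
By Theorem \ref{T:obstruction}(3), $\cP$ has no normal form. This proves the
first assertion, and shows that codimension three is optimal in Theorem
\ref{T:obstruction}.

\subsection{A representation that no normal form with simple poles realizes}
We use the classical cover of the plane branched along a sextic with nine
cusps. Let $E$ be a smooth plane cubic, with a flex as origin, and consider the
abelian surface
\[
T=\{(p_1,p_2,p_3)\in E^3:p_1+p_2+p_3=0\}.
\]
Sending a triple to the line that cuts it out defines a Galois cover
$\nu:T\to\PP^2$ of the dual plane, with group $S_3$. Its branch curve is the
irreducible dual curve $\{f(x_1,x_2,x_3)=0\}$ of $E$. Over this curve lie the
elliptic curves $\Theta_1,\Theta_2,\Theta_3$ fixed by the three transpositions.
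They satisfy $\Theta_i^2=0$, and any two of them meet transversely at the nine
points $(p,p,p)$ with $3p=0$.

The two-dimensional irreducible representation of $S_3$ gives
\[
\rho_0:\pi_1(\PP^2\setminus\{f=0\})\to S_3\subset\PSL(2,\C).
\]
Let $H=\{x_0f=0\}\subset\PP^n$, and let $\rho$ be the pull-back of $\rho_0$ by
$[x_1:x_2:x_3]$. It lifts to $\mathrm{GL}(2,\C)$ by construction. Since
$H_1(\PP^n\setminus H,\mathbb Z)=\mathbb Z$, the determinant of the lift has a
square root. So $\rho$ lifts to $\SL(2,\C)$.

Suppose that a structure $(P,\cH,\sigma)$ in normal form, with polar divisor at
most $H$, has monodromy $\rho$. By Theorem \ref{T:obstruction} and
\eqref{E:log}, its local matrices are logarithmic along $\{f=0\}$. Restrict
$(P,\cH)$ to the space $\C^3$ on which $x_0=1$ and $x_4,\dots,x_n$ are general
constants. We construct a bundle on $\PP^2$ and compute one of its Chern
numbers in two ways.

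\medskip

\noindent{\bf Computation at the vertex.}
The radial vector field of $\C^3$ is tangent to $\{f=0\}$. Its lift to $P$
tangent to $\cH$ is therefore holomorphic outside codimension two, hence
everywhere. The flow of the lift is complete. It has period $2\pi i$, because
$\rho$ is trivial on the orbits of $\C^*$. So $\C^*$ acts on $(P,\cH)$.

The quotient over $\C^3\setminus\{0\}$ is a $\PP^1$-bundle $\overline P$ on
$\PP^2$. It carries a Riccati foliation with monodromy $\rho_0$, whose only pole
is logarithmic and lies along $\{f=0\}$. The adjoint bundle $\mathrm{ad}\,P$ is
$S^1$-equivariant, and $\C^3$ retracts equivariantly to the origin. Hence
$\mathrm{ad}\,P$ is topologically and equivariantly the product of $\C^3$ with
its fiber at the origin. If the weights on that fiber are $0,a,-a$, then
$\mathrm{ad}\,\overline P$ is topologically $\cO\oplus\cO(a)\oplus\cO(-a)$, and
\begin{equation}\label{E:sign}
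c_2(\mathrm{ad}\,\overline P)=-a^2\le0 .
\end{equation}

\medskip

\noindent{\bf Computation on $T$.}
The monodromy around the branch curve has order two, so the residue is
nonresonant. At a general point of this curve the equation can thus be written
$dw=\frac m2\,w\,dx/x$, where $m$ is a positive odd integer. The integer $m$ is
constant because the curve is irreducible. On $T$ we have $x=t^2$, and $w/t^m$
is a first integral.

The leaves trivialize $\nu^*\overline P$ outside $\bigcup\Theta_i$. By the local
equation this trivialization is meromorphic at general points of the
$\Theta_i$, and hence everywhere by Levi's extension theorem. The local equation
and Lemma \ref{L:codim1} then give $\nu^*\overline P=\PP(W)$, where
\[
W=\{v\in\cO_T^2\ :\ \ell_i(v)\in\cO_T(-m\Theta_i)\text{ for }i=1,2,3\}.
\]
Here $\ell_i$ is a linear form whose kernel is the point $w/t^m=\infty$, a fixed
point in $\PP^1$ of the transposition that fixes $\Theta_i$. Distinct
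transpositions have no common fixed point, so we may assume that
$\ell_1+\ell_2+\ell_3=0$. We obtain an exact sequence
\[
0\to W\to\bigoplus_{i=1}^3\cO_T(-m\Theta_i)\to\mathcal I\to0,
\]
where $\mathcal I$ is an ideal of colength
$d\le m\Theta_1\cdot m\Theta_2=9m^2$. Thus $c_1(W)^2=54m^2$ and
$c_2(W)=27m^2-d\ge18m^2$. Since $\nu$ has degree six,
\[
6\,c_2(\mathrm{ad}\,\overline P)=4c_2(W)-c_1(W)^2\ge18m^2>0 .
\]
This contradicts \eqref{E:sign} and proves the second assertion. \qed

\end{document}
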